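\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Xfam}{\mathscr{X}}
\newcommand{\Xfsp}{\widehat{\mathscr{X}}}
\newcommand{\Nuf}{N_{\mathrm{uf}}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\seed}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\qbz}{q_{\mathrm{BZ}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\renewcommand{\labelenumi}{(\arabic{enumi})}

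\title{A direct quantization of deformed cluster Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheung, Fr\'ias-Medina, and Magee extended the Fock--Goncharov quantization to cluster Poisson varieties with principal coefficients. To show that their quantum charts glue, they appeal to periodicity theorems that rest on Laurent positivity and on the comparison of quantum and classical exchange graphs. We give a short proof of their theorem that uses none of these results. The charts are placed in one skew field, where a mutation is a single conjugation, and the gluing follows from two elementary lemmas on degrees. The same description gives the Poisson structure and the relation to the Berenstein--Zelevinsky quantization.
\end{abstract}

\section{Introduction}

A cluster $\cX$-variety is assembled from tori by birational maps called \emph{mutations}. The tori are indexed by the maximal cones $\cG$ of the $\mathbf g$-vector fan $\Sigma$, and enlarging each torus to an affine space produces the \emph{special completion}. Mutations can be deformed in two ways. Fock and Goncharov \cite{FGa} make the coordinates $q$-commute. Bossinger, Fr\'ias-Medina, Magee, and N\'ajera Ch\'avez \cite{BFMN} insert coefficients, and obtain families $\Xfam\subset\Xfsp$ over $R=\C[t_i:i\in I]$ in which the special completion degenerates to a toric variety.

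Cheung, Fr\'ias-Medina, and Magee \cite{CFM} showed that the two deformations can be carried out together. In this paper we give a new proof of their theorem. The notation is recalled in Section~\ref{sec:background}. In brief, the quantum chart $A_\cG$ is generated over $R[q^{\pm1/d}]$ by $q$-commuting variables $X_{i;\cG}$, the exchange matrix and $\mathbf c$-vectors at $\cG$ are $\epsilon$ and $c_i$, and $q_k=q^{1/d_k}$. The exchange matrix is skew-symmetrizable of any rank, and frozen directions are allowed.

\begin{theorem}[{\cite[Proposition 1.1 and Section 3.2]{CFM}}]\label{thm:main}
Let $\cG'$ be the mutation of $\cG$ in direction $k$. For $i\neq k$ put $\eta_i=\sgn(\epsilon_{ik})$ and
\[
B_i=\prod_{\ell=1}^{|\epsilon_{ik}|}\Big(\bt^{[\eta_ic_k]_+}+\bt^{[-\eta_ic_k]_+}\,q_k^{2\ell-1}X_{k;\cG}^{-\eta_i}\Big).
\]
\begin{enumerate}
\item There is a $*$-isomorphism $\mu$ over $R[q^{\pm1/d}]$ from the skew field of fractions of $A_{\cG'}$ to that of $A_\cG$ with
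\begin{equation}\label{eq:main}
\mu(X_{k;\cG'})=X_{k;\cG}^{-1},\qquad \mu(X_{i;\cG'})=X_{i;\cG}\,B_i^{-\eta_i}\quad(i\ne k).
\end{equation}
At $\bt=\mathbf 1$ this is the quantum mutation of \cite{FGa}, and at $q=1$ it is the mutation of \cite{BFMN}.
\item Let $A_{\cG,k}$ be generated by $A_\cG$, $X_{k;\cG}^{-1}$, and the $B_i^{-1}$. Then $\mu$ maps $A_{\cG',k}$ isomorphically onto $A_{\cG,k}$.
\item The composite of these maps along a mutation sequence from the initial seed depends only on the final cone. Distinct cones give distinct clusters.
\end{enumerate}
Thus the charts glue to the quantum family $\Xfsp_q$ of \cite[Definition 3.11]{CFM}, and their tori glue to $\Xfam_q$.
\end{theorem}

We also recover the two companion results.

\begin{prop}[{\cite[Proposition 1.2]{CFM}}]\label{prop:poisson}
The semi-classical limit of $\Xfsp_q$ makes $\Xfsp$ a Poisson scheme over $R$, and makes each fiber over a closed point a Poisson scheme over $\C$.
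\end{prop}

\begin{prop}[{\cite[Proposition 1.3]{CFM}}]\label{prop:pstar}
Let $\Lambda$ and $p^*$ be compatible as in Section~\ref{sec:BZ}, and put $\qbz^{1/2}=q^{-1/d}$. Then $X^n\mapsto A^{p^*(n)}$ is a $*$-homomorphism of quantum tori that intertwines $\cX$-mutation and $\cA$-mutation with principal coefficients. It therefore defines a map $\mathscr A_{\mathrm{prin},q}\to\Xfam_q$.
\end{prop}

The difficulty in Theorem~\ref{thm:main} lies in part (3). In \cite{CFM} it is reduced to two outside theorems. The first says that quantum and classical $\cX$-mutations have the same periods \cite[Proposition 3.4]{KN}. Its proof combines an extension theorem for periods with \cite[Lemma 2.22]{FGb} and \cite[Theorem 6.1]{BZ}, the last of which needs the quantum Laurent phenomenon. The second says that $\mathbf c$-vectors detect the classical periods \cite{CHL,Nak}. Its proof uses Laurent positivity \cite{GHKK}. Later work follows the same route; see \cite[Theorem 2.4]{IKT}. An alternative is to construct the quantum scattering diagram and prove its mutation invariance, as in \cite{DM}.

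We replace all of this by Section~\ref{sec:gluing}, which takes about a page and never specializes $q$. From cluster theory we quote only sign coherence and the duality between $\mathbf c$- and $\mathbf g$-vectors. Both already enter the definition of the classical family $\Xfsp$.

Several ingredients are borrowed. Conjugation by the quantum dilogarithm is due to Fock and Goncharov \cite{FGa}. The use of two signs, and of the sign of the $\mathbf c$-vector, is due to Keller \cite{Kel}; see also \cite[Section 3]{KN}. Our proof of (1) combines these with the rescaling behind the separation formulas of \cite{BFMN,CFM}, and (2) is checked as in \cite{CFM}. Proposition~\ref{prop:upper} is a form of the invariance of upper bounds \cite{BFZ}, \cite[Theorem 5.1]{BZ}. Its proof here is closest in spirit to the geometric proof of the classical case in \cite{GHK}. Playing a mutation sequence against its inverse is the idea of Cao, Huang, and Li \cite{CHL}, who conclude by positivity. Formal expansions and extreme degrees under mutation are studied by Qin \cite{Qin}. Our contribution is the proofs of Lemmas~\ref{lem:laurent} and~\ref{lem:rigid}, which we have not seen elsewhere, and the observation that these two lemmas suffice. We do not revisit the counterexample to quantum positivity in \cite{CFM}, which is independent of the construction of $\Xfsp_q$.

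\subsection*{Structure of the paper}
Section~\ref{sec:background} sets up seeds, quantum tori, and the quantum dilogarithm. Theorem~\ref{thm:main} is proved in Section~\ref{sec:space}, with the mutation formula in Section~\ref{sec:mutation} and the gluing in Section~\ref{sec:gluing}. Sections~\ref{sec:BZ} and~\ref{sec:poisson} treat the Berenstein--Zelevinsky quantization and the Poisson structure.

\section{Background}\label{sec:background}

\subsection{Seeds and principal coefficients}

We use the fixed data of \cite{GHK}. The lattice $N$ has an initial basis $\seed_0=(e_i)_{i\in I}$, and there are positive integers $d_i$ and a set $\Iuf\subset I$ of unfrozen directions. Let $\Nuf$ be spanned by the $e_i$ with $i\in\Iuf$, and $N^\circ$ by all the $d_ie_i$. Put $M=\Hom(N,\Z)$ and $M^\circ=\Hom(N^\circ,\Z)$. The lattice $N$ carries a rational skew form with $\{\Nuf,N^\circ\}\subset\Z$ and $\{N,\Nuf\cap N^\circ\}\subset\Z$. Fix a positive integer $d$, divisible by each unfrozen $d_i$, with $d\{N,N\}\subset\Z$. (In \cite{CFM}, $d$ is the least common multiple of the $d_i$.)

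A \emph{seed} is a basis $\seed=(c_i)_{i\in I}$ of $N$ such that the unfrozen $c_i$ span $\Nuf$ and the $d_ic_i$ span $N^\circ$. Its exchange matrix is $\epsilon_{ij}=\{c_i,c_j\}d_j$. For primitive $c\in\Nuf$, let $d_c$ be the least positive integer with $d_cc\in N^\circ$, and define the isometry
\[
T_c(u)=u+d_c\{c,u\}\,c .
\]
In any seed, $d_{\pm c_k}=d_k$. Write $[x]_+=\max(x,0)$. For $k\in\Iuf$ and a sign $\sigma$, the mutated seed $\seed^\sigma$ is
\[
c_k^\sigma=-c_k,\qquad c_i^\sigma=c_i+[\sigma\epsilon_{ik}]_+c_k\quad(i\neq k).
\]
We have $T_{c_k}(c_i^+)=c_i^-$, so both signs give the same exchange matrix.

Call a nonzero vector \emph{positive} if its coordinates in $\seed_0$ are nonnegative, and apply $[\,\cdot\,]_+$ to vectors coordinatewise. Starting from $\seed_0$, the \emph{$\mathbf c$-vectors} are defined by the recursion
\begin{equation}\label{eq:c}
c_k'=-c_k,\qquad c_i'=c_i+\epsilon_{ik}\,[\sgn(\epsilon_{ik})c_k]_+\quad(i\ne k).
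\end{equation}
Sign coherence \cite[Corollary 5.5]{GHKK} states that $\kappa c_k$ is positive for some sign $\kappa$. So \eqref{eq:c} reads $c_i'=c_i^\kappa$, and the $\mathbf c$-vectors form a seed with the usual exchange matrix. They generate the dual $\cG^\vee$ of the corresponding cone of $\Sigma$ \cite[Theorem 1.2]{NZ}. Hence two mutation sequences end at the same cone exactly when they produce the same set of $\mathbf c$-vectors.

\subsection{Quantum tori}

Let $K$ be the fraction field of $R[q^{\pm1/d}]$. A lattice $L$ with a $\frac1d\Z$-valued skew form has a quantum torus
\[
\cT_L=\bigoplus_{u\in L}KX^u,\qquad X^uX^{u'}=q^{\{u,u'\}}X^{u+u'} .
\]
It is an Ore domain \cite[Appendix]{BZ}, and we write $\TT_L$ for its skew field of fractions. The antiautomorphism $*$ inverts $q^{1/d}$ and fixes $R$ and each $X^u$. The chart $A_\cG$ is the $R[q^{\pm1/d}]$-span of the $X^n$ with $n\in\cG^\vee\cap N$, and $X_{i;\cG}=X^{c_i}$. In this way \emph{all charts have the same skew field of fractions} $\TT_N$.

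We will take $L=N$, $N\oplus M$, or $M^\circ$. In each case $L$ contains an isometric copy of $\Nuf$ with $\{\Nuf\cap N^\circ,L\}\subset\Z$. We drop the subscript $L$ when it is clear, and we use two enlargements of $\cT$.
\begin{itemize}
\item For $0\ne c\in L$, the subring $\cT^c\subset\TT$ consists of the finite sums $\sum_u X^u\rho_u(X^c)$ with $\rho_u\in K(x)$.
\item A linear map $\delta:L\to\Z$ grades $\cT$. The completion $\widehat\cT$ consists of the series $\sum_{r\ge r_0}f_r$ with $f_r\in\cT$ homogeneous of degree $r$.
\end{itemize}
If $\delta(c)>0$, expanding each $\rho_u$ at $x=0$ embeds $\cT^c$ in $\widehat\cT$.

\subsection{The quantum dilogarithm}

The quantum dilogarithm is the power series determined by $\Psi_v(0)=1$ and $\Psi_v(v^2x)=(1+vx)\Psi_v(x)$. This recursion gives $\Psi_{v^{-1}}=\Psi_v^{-1}$ and, for $a\in\Z$,
\begin{equation}\label{eq:P}
P_a(x):=\frac{\Psi_v(v^{2a}x)}{\Psi_v(x)}=\prod_{\ell=1}^{|a|}\big(1+v^{\sgn(a)(2\ell-1)}x\big)^{\sgn(a)},
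\qquad P_a(x)P_{-a}(x^{-1})=v^{a^2}x^a .
\end{equation}
For $n=\sum n_ie_i$ put $\bt^n=\prod t_i^{n_i}$ and $Y^n=\bt^nX^n$. In the expressions $\Psi(Y^c)$ and $P_a(Y^c)$, the parameter is always $v=q^{1/d_c}$.

\begin{lemma}[cf. \cite{FGa,Kel}]\label{lem:E}
For primitive $c\in\Nuf$ there is a $K$-linear $*$-automorphism $E_c$ of $\TT$ with
\begin{equation}\label{eq:E}
E_c^{\pm1}(X^u)=X^uP_a(Y^c)^{\pm1},\qquad a=d_c\{c,u\}.
\end{equation}
Whenever $\delta(c)>0$, it acts on $\cT^c\subset\widehat\cT$ as conjugation by $\Psi(Y^c)$. Moreover, $E_{-c}E_c(X^u)=\bt^{ac}X^{T_c(u)}$.
\end{lemma}

\begin{proof}
Since $Y^cX^u=v^{2a}X^uY^c$, conjugation by $\Psi(Y^c)^{\pm1}$ is given by \eqref{eq:E}. It therefore preserves $\cT^c$ and extends to $\TT$. It commutes with $*$ because $*\Psi(Y^c)=\Psi(Y^c)^{-1}$. Finally, \eqref{eq:P} gives $E_{-c}E_c(X^u)=v^{a^2}X^uY^{ac}=\bt^{ac}X^{u+ac}$.
\end{proof}

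\section{The quantum space \texorpdfstring{$\Xfsp_q$}{Xq}}\label{sec:space}

\subsection{Quantum mutation with coefficients}\label{sec:mutation}

Given a seed $\seed$ and $k\in\Iuf$, attach to the mutation $\seed\to\seed^\sigma$ the automorphism
\[
\mu_\sigma=(E_{\sigma c_k})^\sigma .
\]
By Lemma~\ref{lem:E}, the two signs differ by the monomial automorphism $\tau=E_{-c_k}E_{c_k}$, which preserves $\cT$:
\begin{equation}\label{eq:tau}
\mu_+=\mu_-\tau,\qquad \tau(Y^{c_i^+})=Y^{c_i^-}.
\end{equation}
When $\seed$ consists of the $\mathbf c$-vectors of $\cG$, we define $\mu=\mu_\kappa$, where $\kappa$ is the sign of $c_k$. Thus $\mu=E_c^{\pm1}$ with $c$ positive.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The map $\mu$ is a $*$-automorphism of $\TT_N$, and it fixes $X_{k;\cG'}=X_{k;\cG}^{-1}$. Let $i\neq k$ and $\eta=\eta_i$, taking $\eta=1$ if $\epsilon_{ik}=0$. By \eqref{eq:tau}, the element $\mu_\sigma(Y^{c_i^\sigma})$ does not depend on $\sigma$. We compute it with $\sigma=-\eta$, for which $c_i^\sigma=c_i$:
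\[
\mu(Y^{c_i'})=(E_{-\eta c_k})^{-\eta}(Y^{c_i})=Y^{c_i}\,P_{|\epsilon_{ik}|}(Y^{-\eta c_k})^{-\eta}.
\]
By \eqref{eq:c}, $\bt^{c_i'}=\bt^{c_i}(\bt^{[\eta c_k]_+})^{\eta|\epsilon_{ik}|}$. Dividing by this turns $Y^{c_i'}$ and $Y^{c_i}$ into $X_{i;\cG'}$ and $X_{i;\cG}$, and multiplies each factor of $P_{|\epsilon_{ik}|}$ by $\bt^{[\eta c_k]_+}$. The result is \eqref{eq:main}, from which both specializations are read off.

For (2), note that $\epsilon_{ik}$ and $c_k$ both change sign under mutation. So $B_i$ is the same Laurent polynomial in $X^{c_k}$ for $\cG$ and for $\cG'$, and $\mu$ fixes it. The generators of $A_{\cG',k}$ are therefore sent to $X_{k;\cG}^{\pm1}$, $B_i^{-1}$, and $X_{i;\cG}B_i^{-\eta_i}$, which generate $A_{\cG,k}$.
\end{proof}

\begin{remark}
Computing with $\sigma=+$ instead gives $\mu(X_{i;\cG'})=E_{c_k}\big(\bt^{-\epsilon_{ik}[-c_k]_+}X^{c_i^+}\big)$. This is the composite $\mu^\sharp\circ\mu'$ that \cite{CFM} takes as the definition of mutation.
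\end{remark}

\subsection{Gluing the charts}\label{sec:gluing}

In this subsection $L=N\oplus M$, with the form
\[
\{(n,m),(n',m')\}=\{n,n'\}+\langle n,m'\rangle-\langle n',m\rangle .
\]
The automorphisms $E_c$ of $\TT_L$ restrict to those of $\TT_N$, so it is enough to prove identities among them on $\TT_L$. The first lemma keeps Laurent polynomials Laurent.

\begin{lemma}\label{lem:laurent}
Let $b,c\in\Nuf$ be primitive and linearly independent, with $\{b,c\}\le0$, and let $\theta=E_c^{\pm1}$. If $f$, $\theta f$, and $E_b^{-1}f$ lie in $\cT$, then so does $E_b^{-1}\theta f$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $\delta(b)=0<\delta(c)$. Then $\cT^b$ is a graded ring containing $\cT$ as a graded subring. The automorphism $E_b^{-1}$ preserves degrees, so it acts on the completion of $\cT^b$. Apply it to the identity $\theta f=\Psi(Y^c)^{\pm1}f\,\Psi(Y^c)^{\mp1}$ in $\widehat\cT$. With $Z=E_b^{-1}(Y^c)$ and $v=q^{1/d_c}$, we obtain
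\[
E_b^{-1}\theta f=\Psi_v(Z)^{\pm1}\,(E_b^{-1}f)\,\Psi_v(Z)^{\mp1}.
\]
Since $\{b,c\}\le0$, formula \eqref{eq:E} shows that $Z$ lies in $\cT$ and is homogeneous of positive degree. Hence every homogeneous component of the right side lies in $\cT$. The left side lies in $\cT^b$, so only finitely many components are nonzero.
\end{proof}

For a seed $\seed=(c_i)$, put
\[
U(\seed)=\{f\in\cT:\ E_{c_j}^{-1}f\in\cT\text{ for all }j\in\Iuf\}.
\]
This depends only on the set of vectors $c_i$, since the unfrozen ones are those in $\Nuf$.

\begin{prop}\label{prop:upper}
For each direction $k\in\Iuf$ and each sign $\sigma$, we have $\mu_\sigma U(\seed^\sigma)=U(\seed)$.
\end{prop}

\begin{proof}
Mutating $\seed^\sigma$ in direction $k$ with sign $-\sigma$ returns $\seed$, and the attached automorphism is $\mu_\sigma^{-1}$. So it suffices to show that $f_\sigma:=\mu_\sigma^{-1}f$ lies in $U(\seed^\sigma)$ for every $f\in U(\seed)$.

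We have $f_+\in\cT$ by definition, and hence $f_-=\tau f_+\in\cT$. Fix $j\in\Iuf$ and put $h_\sigma=E_{c_j^\sigma}^{-1}f_\sigma$. By \eqref{eq:E} and \eqref{eq:tau}, $\tau E_{c_j^+}=E_{c_j^-}\tau$, so $h_-=\tau h_+$. We may therefore check that $h_\sigma\in\cT$ for whichever sign we like. If $j=k$, then $h_-=f$. If $j\ne k$, choose $\sigma$ with $\sigma\epsilon_{jk}\le0$. Then $c_j^\sigma=c_j$, and Lemma~\ref{lem:laurent} applies with $b=c_j$, $c=\sigma c_k$, and $\theta=\mu_\sigma^{-1}$.
\end{proof}

The second lemma takes the place of Laurent positivity. A \emph{weight} is an injective additive map $w:L\to\R$. It orders the monomials, so each nonzero $f\in\cT$ has a lowest term and a highest term. Let $\deg_wf$ be the weight of the highest term. Lowest and highest terms are multiplicative, so they and $\deg_w$ extend to nonzero elements of $\TT$. Passing to a common denominator shows that the usual rule for sums still holds: if the highest terms of the summands have distinct weights, the highest of them is the highest term of the sum. The same goes for lowest terms.

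\begin{lemma}\label{lem:rigid}
Let $\psi$ be a product of automorphisms $E_c^{\pm1}$ with $c$ positive, and let $w$ be a weight with all $w(e_i)>0$.
\begin{enumerate}
\item $\psi$ preserves lowest terms with respect to $w$.
\item If $\psi(X^u)$ and $\psi^{-1}(X^u)$ both lie in $\cT$, then $\psi(X^u)=X^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w(c)>0$ and $P_a(0)=1$, the lowest term of $E_c^{\pm1}(X^u)$ is $X^u$. So $E_c^{\pm1}$ preserves lowest terms on $\cT$, and hence on $\TT$. This proves (1).

The rational function $P_a$ has degree $a$. For any weight $\omega$, formula \eqref{eq:E} therefore gives
\[
\deg_\omega E_c^{\pm1}(X^u)=\omega'(u),\qquad\text{where }\
\omega'=\begin{cases}\omega&\text{if }\omega(c)<0,\\ \omega\circ T_c^{\pm1}&\text{if }\omega(c)>0.\end{cases}
\]
As $\omega'$ is again a weight, distinct monomials have images of distinct degrees. Thus $\deg_\omega\circ E_c^{\pm1}=\deg_{\omega'}$ on $\cT$, and hence on $\TT$. Iterating, we find $\deg_w\circ\,\psi=\deg_{w'}$ for some weight $w'$.

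By (1), the monomial $X^u$ occurs in the Laurent polynomial $\psi^{-1}(X^u)$. Consequently
\[
\deg_w\psi(X^u)=\deg_{w'}X^u\le\deg_{w'}\psi^{-1}(X^u)=\deg_wX^u .
\]
So the Laurent polynomial $\psi(X^u)$ has lowest term $X^u$ and no higher term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\phi$ and $\phi'$ be the composites along two sequences ending at the same cone, with $\mathbf c$-vectors $\seed=(c_i)$. By Proposition~\ref{prop:upper}, both map $U(\seed)$ onto $U(\seed_0)$. So $\psi=\phi^{-1}\phi'$ and its inverse preserve $U(\seed)$.

If $\{c_j,u\}\le0$ for all $j\in\Iuf$, then $X^u\in U(\seed)$ by \eqref{eq:E}, and Lemma~\ref{lem:rigid}(2) gives $\psi(X^u)=X^u$. Such $u$ generate the group $L$. Indeed, some $u_0\in M$ has $\{c_j,u_0\}=-1$ for all $j$, and any vector satisfies the inequalities after we add a large multiple of $u_0$. Hence $\phi=\phi'$.

Conversely, the cluster variable $\phi(X^{c_i})$ has lowest term $X^{c_i}$ by Lemma~\ref{lem:rigid}(1). So a cluster determines its cone.\footnote{The converse in \cite[Corollary 3.14]{CFM} must be read for whole clusters, as here. A single variable need not determine the cone, since mutation in direction $k\ne i$ leaves $X_{i;\cG}$ unchanged when $\epsilon_{ik}=0$.}
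\end{proof}

\begin{remark}
The separation formula \cite[Proposition 3.13]{CFM} is also immediate. The rescaling $\rho:X^n\mapsto Y^n$ of $\TT_N$ conjugates the coefficient-free version of $E_c$ into $E_c$. So $\phi(X^{c_i})=\bt^{-c_i}\rho\big(\phi_{\mathbf 1}(X^{c_i})\big)$, where $\phi_{\mathbf 1}$ is the coefficient-free composite. With or without coefficients, a cluster variable determines its $\mathbf c$-vector through its lowest term. Hence the same equalities between cluster variables hold in both settings.
\end{remark}

\section{Relation to the Berenstein--Zelevinsky quantization}\label{sec:BZ}

Let $p^*:N\to M^\circ$ be a lattice map with $\langle n',p^*n\rangle=\{n,n'\}$ whenever $n$ or $n'$ lies in $\Nuf$. Let $\Lambda$ be an integral skew form on $M^\circ$. The quantum $\cA$-torus has the relations $A^mA^{m'}=\qbz^{\Lambda(m,m')/2}A^{m+m'}$. The compatibility used in \cite[Section 4]{CFM} is
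\begin{equation}\label{eq:compat}
\Lambda(p^*n,m)=d\langle n,m\rangle\quad(n\in\Nuf,\ m\in M^\circ),\qquad
\Lambda(p^*n,p^*n')=-d\{n,n'\}\quad(n,n'\in N).
\end{equation}
The first condition says that $\Lambda$ and the exchange matrix form a compatible pair with diagonal entries $d/d_k$. It implies the second when $n$ or $n'$ lies in $\Nuf$. For two frozen directions the second condition is used without comment in \cite{CFM}, and it is necessary for $X^n\mapsto A^{p^*n}$ to be multiplicative.

For a seed $(c_i)$, let $(f_i)$ be the basis of $M^\circ$ dual to $(d_ic_i)$, so that $p^*c_k=\sum_j\epsilon_{kj}f_j$ for $k\in\Iuf$. The $\cA$-variables are the $A^{f_i}$. Quantum $\cA$-mutation with principal coefficients fixes those with $i\neq k$, and sends the new variable to
\begin{equation}\label{eq:A}
\bt^{[c_k]_+}A^{-f_k+\sum_j[\epsilon_{kj}]_+f_j}+\bt^{[-c_k]_+}A^{-f_k+\sum_j[-\epsilon_{kj}]_+f_j}.
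\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pstar}]
Give $L=M^\circ$ the form $-\Lambda/d$, so that $\cT_L$ is the quantum $\cA$-torus. By \eqref{eq:compat}, $p^*$ preserves the forms and embeds $\Nuf$ in $L$, with $\{p^*c,m\}=-\langle c,m\rangle$ for $c\in\Nuf$. Thus $X^n\mapsto A^{p^*n}$ is a $*$-homomorphism, and Lemma~\ref{lem:E} applies to $L$ with $Y^c=\bt^cA^{p^*c}$. The homomorphism extends to $\cT_N^c$, where it commutes with $E_c^{\pm1}$ by \eqref{eq:E}.

The maps $T_c$ on $N$ and on $M^\circ$ preserve the forms and the pairing, and they commute with $p^*$. So the matrices of $\Lambda$ and $p^*$ in a seed do not depend on the signs used to reach it, and we may work with the seed of $\mathbf c$-vectors.

It remains to see that $E_c^\kappa$, with $c=\kappa c_k$ positive, is the $\cA$-mutation. The basis dual to $(d_ic_i')$ has $f_i'=f_i$ for $i\ne k$, and $f_k'=-f_k+\sum_j[-\kappa\epsilon_{kj}]_+f_j$. The exponent $a$ in \eqref{eq:E} is $0$ for the former and $\kappa$ for the latter. So $A^{f_i}$ is fixed for $i\ne k$, and
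\[
E_c^\kappa(A^{f_k'})=A^{f_k'}\big(1+q_k^\kappa\,\bt^cA^{p^*c}\big)=A^{f_k'}+\bt^cA^{f_k'+p^*c}.
\]
Since $f_k'+p^*c=-f_k+\sum_j[\kappa\epsilon_{kj}]_+f_j$, this is \eqref{eq:A}.
\end{proof}

\section{The Poisson structure as a semi-classical limit}\label{sec:poisson}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
On each chart, the limit of $(X^nX^{n'}-X^{n'}X^n)/(q-1)$ as $q^{1/d}\to1$ is the $R$-bilinear Poisson bracket $\{X^n,X^{n'}\}=2\{n,n'\}X^{n+n'}$. In the same limit, the mutation $E_c^\kappa$ becomes $X^n\mapsto X^nh^{a(n)}$, where $h=1+Y^c$ and $a(n)=\kappa d_c\{c,n\}$. By the Leibniz rule,
\[
\{X^nh^{a(n)},X^{n'}h^{a(n')}\}=2X^{n+n'}h^{a(n+n')}\Big(\{n,n'\}+\frac{Y^c}{h}\big(a(n')\{n,c\}+a(n)\{c,n'\}\big)\Big).
\]
The coefficient of $Y^c/h$ vanishes by skew-symmetry, so mutation preserves the bracket. A Poisson bracket extends uniquely to localizations, and hence the brackets of the charts glue to one on the structure sheaf of $\Xfsp$. Being $R$-bilinear, it descends to every fiber.
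\end{proof}

\end{document}
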